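\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremint}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\title[Constancy of the Jacobian of critical points]{An elementary proof that critical points of degenerate polyconvex energies have constant Jacobian}
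\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that planar Lipschitz critical points of $\int g(\det Du)\,dx$, with $g$ strictly convex, have constant Jacobian. This was shown by Tione when the Jacobian stays away from zero, and by Guerra and Tione in general. We also recover, in all dimensions, Tione's theorem on the linear system $\curl(\beta Du)=0$. The known proofs rely on local invertibility of Sobolev maps and on the theory of quasiregular mappings, and in the general case also on the structure of level sets of Lipschitz functions. We use instead the fact that a plane curve has only countably many transversal self-intersections, together with two test functions in the Piola identity.
\end{abstract}

\maketitle

\noindent{\sc MSC (2020): 35B38, 35B65, 35D30, 35J70.}

\section{Introduction}

Let $\Omega\subset\R^2$ be open and connected, and let $g\in C^1(\R)$ be strictly convex. A map $u\in\Lip(\Omega,\R^2)$ is a \emph{critical point} of the polyconvex energy
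\begin{equation}\label{EN}
\mathbb E(u)\doteq\int_\Omega g(\det Du)\,dx
\end{equation}
if it solves, in the sense of distributions,
\begin{equation}\label{EL}
\dv\big(g'(\det Du)\cof^T(Du)\big)=0.
\end{equation}
Our conventions are listed in Subsection \ref{Not}. When $g$ and $u$ are smooth, the Piola identity turns \eqref{EL} into $\cof^T(Du)D(g'(\det Du))=0$, which forces $\det Du$ to be constant. For Lipschitz $u$ this computation has no meaning. Nor is there a general regularity theory to appeal to, since Lipschitz critical points of polyconvex energies can be nowhere $C^1$, see \cite{Sz}. The conclusion is nevertheless true.

\begin{theoremint}\label{thm:poly}
Let $\Omega\subset\R^2$ be open and connected, let $g\in C^1(\R)$ be strictly convex, and let $u\in\Lip(\Omega,\R^2)$ solve \eqref{EL}. Then $\det Du$ is a.e.\ equal to a constant.
\end{theoremint}

The problem goes back to the work of B. Kirchheim, S. M\"uller and V. \v Sver\'ak \cite{KMS} on $g(t)=t^2$. For $g\in C^2$ with $g''>0$, R. Tione proved in \cite[Theorems 1 and 2]{T} that $\det Du$ is locally constant on an open set of full measure if $\det Du\ne0$ a.e., and that it is constant if $|\det Du|$ is bounded away from zero or if $u$ is also critical for inner variations. Theorem \ref{thm:poly}, which contains all of these statements, is due to A. Guerra and R. Tione \cite[Theorem 1.1]{GT}. The purpose of this note is to prove it by elementary means.

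In the plane, \eqref{EL} is the system $\curl(\beta Du)=0$ with $\beta=g'(\det Du)$. As in \cite{T}, we work with this linear system, in any dimension.

\begin{theoremint}\label{thm:lin}
Let $n\ge m\ge2$, let $\Omega\subset\R^m$ be open and connected, and let $u\in\Lip(\Omega,\R^n)$ and $\beta\in L^\infty(\Omega)$ satisfy $\curl(\beta Du)=0$. Let $M(Du)$ be the matrix formed by $m$ fixed rows of $Du$.
\begin{enumerate}
\item[(i)] If $\beta\det M(Du)>0$ a.e., then $\beta$ is locally constant on an open set $\Omega_0\subset\Omega$ with $|\Omega\setminus\Omega_0|=0$.
\item[(ii)] If for every $\eps>0$ there is $\delta>0$ such that $\beta\det M(Du)\ge\delta$ a.e.\ on $\{|\beta|>\eps\}$, then $\beta$ is constant.
\end{enumerate}
\end{theoremint}

Part (i), together with the special case of (ii) in which $\beta\det M(Du)\ge\delta$ a.e.\ in $\Omega$, is \cite[Theorem 3]{T}. The weaker hypothesis in (ii) holds for every solution of \eqref{EL} once we normalize $g'(0)=0$, so Theorem \ref{thm:poly} is a direct consequence.

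Let us compare the proofs. The one in \cite{T} changes variables by means of the local invertibility theorem of I. Fonseca and W. Gangbo \cite{FG}. To pass from local to global constancy, it uses that a nonconstant quasiregular map is a local homeomorphism outside a closed set of topological dimension at most $m-2$, see \cite{Re}. The proof in \cite{GT} is a reduction to \cite{T} which needs two more theorems. One is the chain rule for planar divergence-free fields of S. Bianchini and N. Gusev \cite{BG}, which builds on \cite{ABC}. The other is the a.e.\ positivity of the Jacobian of a nonconstant quasiregular map \cite[Theorem 16.10.1]{IM}.

We use none of these results. Apart from basic measure theory, we need only Rademacher's theorem, the Poincar\'e lemma and the Piola identity. The argument has three steps.
\begin{enumerate}
\item If $\beta Du$ is curl-free, then so is $f(\beta)Du$ (Proposition \ref{chain}). In the plane this is the chain rule of \cite{BG}. Its proof there, and those of its extensions in \cite{GK,T2}, decompose the equation along the level sets of a stream function. We avoid level sets altogether. If $\beta Du=Dv$, then along a loop in $\Omega$ the function $\beta$ is the slope of the plane curve traced by $(u,v)$, and the slope of a curve is essentially a function of the position. This is the main simplification.
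\item A scaling identity shows that $\beta$ is constant near almost every point (Lemma \ref{local}). This gives (i).
\item An $L^1$ bound for the gradient of a logarithm shows that each of the sets $\{\pm\beta>\eps\}$ is null or has full measure (Lemma \ref{global}). This gives (ii).
\end{enumerate}

Several of the ideas are borrowed. The plan of truncating $\beta$ through the chain rule and then applying a zero-one law is that of \cite{GT}, and Lemma \ref{global} is a special case of the theorem from \cite{IM} quoted above. Its proof is a variant of the logarithmic Caccioppoli estimates of quasiregular theory, see \cite{BI,OZ}. Test functions of the form $\Phi\circ u$ are classical in degree theory \cite{H}, and are used for \eqref{EL} in \cite{T,GT}. The vanishing of loop integrals for maps of rank one appears in the study of maps that factor through trees \cite{WY,Z}. Finally, the a.e.\ uniqueness of the tangent line at multiple points of a curve is a standard fact on rectifiable sets, which we reprove in the form we need.

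Section \ref{s:tools} contains the three steps and Section \ref{s:exact} deduces the theorems. We do not discuss the results of \cite{T,GT} on approximate solutions, nor system \eqref{EL} in dimension three and higher, where it is no longer a curl equation.

\subsection{Notation}\label{Not}

We write $(a,b)$ and $\langle A,B\rangle$ for the Euclidean scalar products of vectors and of matrices, $B_r$ for the open ball of radius $r$ centered at the origin, and $|E|$ and $\chi_E$ for the Lebesgue measure and the indicator function of a set $E$. The operators $\dv$ and $\curl$ act on rows, in the sense of distributions. Constancy of a measurable function is meant up to null sets. By the Poincar\'e lemma, a bounded curl-free field on a ball is the gradient of a Lipschitz map.

For $X\in\R^{m\times m}$, the matrix $\cof(X)$ is the adjugate of $X$, so that $X\cof(X)=\det(X)\id$, and $\cof^T(X)$ is its transpose. For $w\in\Lip(\Omega,\R^m)$, with $\Omega\subset\R^m$, and $\Phi\in C^\infty(\R^m,\R^m)$, we have
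\begin{gather}
\dv(\cof^T(Dw))=0,\label{piola}\\
\langle\cof^T(Dw),D(\Phi\circ w)\rangle=(\dv\Phi)(w)\det Dw\quad\text{a.e.}\label{trace}
\end{gather}
The first is the Piola identity, and the second follows from $Dw\cof(Dw)=\det(Dw)\id$. By mollification, bounded divergence-free fields can be tested against compactly supported Lipschitz maps.

\section{Chain rule and vanishing results for Lipschitz maps}\label{s:tools}

Throughout this section, $\Omega\subset\R^m$ is open and $m\ge2$.

\subsection{The chain rule}

We begin with a statement in one variable.

\begin{lemma}\label{curve}
Let $\gamma=(p,q):[0,T]\to\R^2$ be Lipschitz, with $q'=bp'$ a.e.\ for a Borel function $b$. Assume that
\begin{equation}\label{moments}
\int_0^TF(\gamma)\,p'\,dt=0
\end{equation}
for every monomial $F$ in two variables. Then $\int_0^Tf(b)\,p'\,dt=0$ for every bounded Borel function $f$.
\end{lemma}

\begin{proof}
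By the Weierstrass theorem, the image of the signed measure $p'\,dt$ under $\gamma$ is zero. Hence \eqref{moments} holds for every bounded Borel function $F$.

Let $S$ be the set of $t\in(0,T)$ at which $\gamma$ is differentiable, $p'(t)\ne0$ and $q'(t)=b(t)p'(t)$. Then $p'=0$ a.e.\ outside $S$. Call $(s,t)\in S\times S$ a \emph{crossing} if $\gamma(s)=\gamma(t)$ and $b(s)\ne b(t)$. At a crossing, $\gamma'(s)$ and $\gamma'(t)$ are linearly independent. The map $(s,t)\mapsto\gamma(s)-\gamma(t)$ thus has an invertible differential there, so the crossing is an isolated zero of this map. It follows that there are at most countably many crossings. After deleting their coordinates from $S$, we have
\begin{equation}\label{slope}
s,t\in S,\quad\gamma(s)=\gamma(t)\quad\Longrightarrow\quad b(s)=b(t).
\end{equation}

It is enough to treat $f=\chi_I$, with $I\subset\R$ Borel. Let $A\doteq S\cap b^{-1}(I)$, and choose a $\sigma$-compact set $A_0\subset A$ with $|A\setminus A_0|=0$. The set $G\doteq\gamma(A_0)$ is $\sigma$-compact, and $A_0\subset S\cap\gamma^{-1}(G)\subset A$ by \eqref{slope}. Therefore
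\[
\int_0^T\chi_I(b)\,p'\,dt=\int_Ap'\,dt=\int_0^T\chi_G(\gamma)\,p'\,dt=0.\qedhere
\]
\end{proof}

\begin{prop}\label{chain}
Let $u\in\Lip(\Omega,\R^n)$ and $\beta\in L^\infty(\Omega)$ satisfy $\curl(\beta Du)=0$. Then $\curl(f(\beta)Du)=0$ for every locally bounded Borel function $f:\R\to\R$.
\end{prop}

\begin{proof}
We may assume that $n=1$, that $\beta$ and $f$ are bounded Borel functions, and that $\Omega$ is a ball. Then $\beta Du=Dv$ for some $v\in\Lip(\Omega)$. If $F$ is a monomial, the Lipschitz function $\psi\doteq F(u,v)$ has gradient a.e.\ parallel to $Du$. Hence
\begin{equation}\label{closed}
\partial_i(\psi\,\partial_ju)-\partial_j(\psi\,\partial_iu)=\partial_i\psi\,\partial_ju-\partial_j\psi\,\partial_iu=0,
\end{equation}
where the first equality is obtained by mollifying $u$.

Fix $i\ne j$ and $h>0$, and let $c:[0,4h]\to\R^m$ run at unit speed around the square with vertices $0$, $he_i$, $he_i+he_j$, $he_j$. For a bounded field $X$ and a.e.\ $x$ in $\Omega_h\doteq\{x\in\Omega:\dist(x,\partial\Omega)>2h\}$, consider the circulation
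\[
C_hX(x)\doteq\int_0^{4h}\big(X(x+c(t)),c'(t)\big)\,dt.
\]
By Green's formula and mollification, we have, as distributions in $\Omega_h$,
\begin{equation}\label{green}
C_hX=\int_0^h\!\!\int_0^h(\partial_iX_j-\partial_jX_i)(\,\cdot+se_i+te_j)\,ds\,dt.
\end{equation}

For $x\in\Omega_h$, set
\[
p(t)\doteq u(x+c(t)),\qquad q(t)\doteq v(x+c(t)),\qquad b(t)\doteq\beta(x+c(t)).
\]
By Fubini's theorem, for a.e.\ $x$ we have $p'=(Du(x+c),c')$ and $q'=bp'$ a.e.\ in $[0,4h]$. There are countably many monomials, so \eqref{closed} and \eqref{green} show that, for a.e.\ $x$, \eqref{moments} holds for all of them. Lemma \ref{curve} now says that $C_h(f(\beta)Du)=0$ a.e.\ in $\Omega_h$. To conclude, take $X=f(\beta)Du$ in \eqref{green}, divide by $h^2$ and let $h\to0$.
\end{proof}

\subsection{Two vanishing lemmas}

The first lemma is local, and needs no lower bound on the Jacobian.

\begin{lemma}\label{local}
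Let $u\in\Lip(\Omega,\R^m)$ and $\sigma\in L^\infty(\Omega)$ satisfy $\curl(\sigma Du)=0$ and $\sigma\det Du\ge0$ a.e. Suppose that $u$ is differentiable at $x_0$, that $\det Du(x_0)\ne0$, and that
\[
\lim_{r\to0}\,r^{-m}\int_{x_0+B_r}|\sigma|\,dx=0.
\]
Then $\sigma\det Du=0$ a.e.\ in a neighborhood of $x_0$.
\end{lemma}

\begin{proof}
Assume $x_0=0$ and $u(0)=0$. Since $Du(0)$ is invertible, there are $a,R>0$ such that $B_R\subset\Omega$ and $|u(x)|\ge a|x|$ in $B_R$. In this ball, write $\sigma Du=Dw$. The $i$-th row of $\cof^T(Du)$ is a multilinear function of the $Du_j$ with $j\ne i$, so multiplying it by $\sigma$ amounts to replacing one such $u_j$ by $w_j$. Thus \eqref{piola} gives
\begin{equation}\label{wpiola}
\dv(\sigma\cof^T(Du))=0\quad\text{in }B_R.
\end{equation}

Fix $\theta\in C_c^\infty(B_1)$ with $\theta\ge0$ and $\theta(0)>0$. For $0<t<aR$, let
\[
\theta_t(y)\doteq t^{-m}\theta(y/t),\qquad\Phi_t(y)\doteq\theta_t(y)\,y,\qquad I(t)\doteq\int_{B_R}\theta_t(u)\,\sigma\det Du\,dx.
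\]
In $B_R$, both $\theta_t(u)$ and $\Phi_t(u)$ vanish outside $B_{t/a}$. Since $t\,\partial_t\theta_t=-\dv\Phi_t$, equations \eqref{trace} and \eqref{wpiola} yield
\[
tI'(t)=-\int_{B_R}\langle\sigma\cof^T(Du),D(\Phi_t\circ u)\rangle\,dx=0.
\]
On the other hand, $0\le I(t)\le Ct^{-m}\int_{B_{t/a}}|\sigma|\,dx\to0$ as $t\to0$. Hence $I\equiv0$. The integrand of $I(t)$ is nonnegative and $\theta_t(u)>0$ near the origin, so the lemma follows.
\end{proof}

The second lemma is a zero-one law.

\begin{lemma}\label{global}
Let $\Omega$ be connected, let $u\in\Lip(\Omega,\R^m)$, and let $E\subset\Omega$ be measurable. Assume that $\curl(\chi_EDu)=0$ and that $\det Du\ge\delta>0$ a.e.\ on $E$. Then $|E|=0$ or $|\Omega\setminus E|=0$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of points of $\Omega$ at which $E$ has density zero. We claim that
\begin{equation}\label{claim}
x_0\in Z,\quad x_0+B_{2R}\subset\Omega\quad\Longrightarrow\quad|E\cap(x_0+B_R)|=0.
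\end{equation}
This implies that $Z$ is open and relatively closed in $\Omega$, so that $Z=\Omega$ or $Z=\emptyset$. The lemma then follows from the Lebesgue density theorem.

To prove \eqref{claim}, rescale so that $x_0=0$ and $R=1$. In $B_2$, write $\chi_EDu=Dw$ with $w(0)=0$. Below, $C$ depends only on $m$, $\delta$ and the Lipschitz constant of $u$. We have
\[
|Dw|+|\cof(Dw)|\le C\chi_E,\qquad\det Dw\ge\delta\chi_E.
\]
For $0<\eps<1$, let
\[
\rho\doteq\sqrt{|w|^2+\eps^2},\qquad\Phi(y)\doteq\frac{y}{\sqrt{|y|^2+\eps^2}}.
\]
Then $|\Phi|\le1$ and, because $m\ge2$,
\[
(\dv\Phi)(w)=\frac m\rho-\frac{|w|^2}{\rho^3}\ge\frac1\rho.
\]
Given $0<t\le1$, take $\varphi\in C_c^\infty(B_{2t})$ with $\varphi\ge0$, $\varphi=1$ on $B_t$ and $|D\varphi|\le2/t$. Testing \eqref{piola} with $\varphi\,\Phi(w)$ and using \eqref{trace}, we get
\[
\int_{B_t}|D\log\rho|\,dx\le C\int_{B_t}\frac{\det Dw}{\rho}\,dx\le C\int_{B_{2t}}|\cof(Dw)|\,|D\varphi|\,dx\le Ct^{m-1}\omega(t),
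\]
where $\omega(t)\doteq|E\cap B_{2t}|/|B_{2t}|$ tends to zero as $t\to0$. Integration along rays now gives, as $\eps\to0$,
\begin{equation}\label{rays}
\int_{B_1}\Big|\log\frac{\rho(x)}{\rho(\eps x)}\Big|\,dx\le\int_\eps^1t^{-m}\int_{B_t}|D\log\rho|\,dx\,dt\le C\int_\eps^1\omega(t)\,\frac{dt}t=o(|\log\eps|).
\end{equation}
But for $x\in B_1$ we have $\rho(x)\ge|w(x)|$ and $\rho(\eps x)\le C\eps$. Wherever $w(x)\ne0$, the integrand on the left of \eqref{rays} is therefore at least $|\log\eps|+\log(|w(x)|/C)$. Dividing \eqref{rays} by $|\log\eps|$ and applying Fatou's lemma, we find that $w=0$ a.e.\ in $B_1$. Since $\delta\chi_E\le\det Dw$, this proves \eqref{claim}.
\end{proof}

\section{Exact solutions}\label{s:exact}

We first treat the linear system. Discarding the components of $u$ which do not enter $M(Du)$ reduces Theorem \ref{thm:lin} to the following statement.

\begin{theorem}\label{thm:square}
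Let $m\ge2$, let $\Omega\subset\R^m$ be open and connected, and let $u\in\Lip(\Omega,\R^m)$ and $\beta\in L^\infty(\Omega)$ satisfy $\curl(\beta Du)=0$.
\begin{enumerate}
\item[(i)] If $\beta\det Du>0$ a.e., then $\beta$ is locally constant on an open subset of full measure.
\item[(ii)] If for every $\eps>0$ there is $\delta>0$ such that $\beta\det Du\ge\delta$ a.e.\ on $\{|\beta|>\eps\}$, then $\beta$ is constant.
\end{enumerate}
\end{theorem}

\begin{remark}
In (i), $\beta$ need not be globally constant. On the unit disc take $u(x)=(x_1^2,x_1x_2)$, with $\beta=1$ for $x_1<0$ and $\beta=2$ for $x_1>0$. Since $u$ vanishes on $\{x_1=0\}$, we have $\beta Du=D(\beta u)$, while $\det Du=2x_1^2>0$ a.e.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:square}]
(i) Almost every $x_0\in\Omega$ is a Lebesgue point of $\beta$ at which $u$ is differentiable and $\det Du(x_0)\ne0$. Fix such a point, let $\lambda$ be the Lebesgue value of $\beta$ there, and set
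\[
\sigma\doteq|\beta-\lambda|\,\beta.
\]
By Proposition \ref{chain}, $\curl(\sigma Du)=0$. Moreover $\sigma\det Du\ge0$, and the averages of $|\sigma|$ on small balls centered at $x_0$ tend to zero. By Lemma \ref{local}, $|\beta-\lambda|\,\beta\det Du=0$, and so $\beta=\lambda$, a.e.\ in an open neighborhood of $x_0$. The union of these neighborhoods is the required set.

(ii) Let $\eps>0$ and $E\doteq\{\beta>\eps\}$. By Proposition \ref{chain}, $\curl(\chi_EDu)=0$. Since $\beta$ is bounded, $\det Du$ has a positive lower bound a.e.\ on $E$. By Lemma \ref{global}, $E$ is null or has full measure. As $\eps>0$ is arbitrary, $\max\{\beta,0\}$ is constant. The same argument, applied to $-\beta$ and $(-u_1,u_2,\dots,u_m)$, shows that $\min\{\beta,0\}$ is constant.
\end{proof}

It remains to deduce Theorem \ref{thm:poly}.

\begin{corollary}
Let $\Omega\subset\R^2$ be open and connected, and let $g\in C^1(\R)$ be strictly convex. Then every Lipschitz critical point of \eqref{EN} has constant Jacobian.
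\end{corollary}

\begin{proof}
By \eqref{piola}, subtracting a linear function from $g$ does not change \eqref{EL}, so we may assume $g'(0)=0$. Let $u$ be a critical point and let $\beta\doteq g'(\det Du)\in L^\infty(\Omega)$. The rows of $\cof^T(Du)$ are $(\partial_2u_2,-\partial_1u_2)$ and $(-\partial_2u_1,\partial_1u_1)$, so \eqref{EL} says precisely that $\curl(\beta Du)=0$.

Given $\eps>0$, choose $\eta>0$ such that $|g'|\le\eps$ on $[-\eta,\eta]$. Since $g'(t)$ has the sign of $t$, we have $\beta\det Du\ge\eps\eta$ on $\{|\beta|>\eps\}$. By Theorem \ref{thm:square}(ii), $\beta$ is constant. As $g'$ is injective, $\det Du$ is constant too.
\end{proof}

\end{document}
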